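\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Tr}{\mathrm{Tr}}

\numberwithin{equation}{section}

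\title[Principal blocks and classes of $p$-elements]{On equivalences of principal blocks and conjugacy classes of $p$-elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ and $H$ be finite groups and let $p$ be a prime.
Suppose that their principal blocks over a $p$-adic ring are stably equivalent of Morita type,
as happens when they are Morita or derived equivalent.
We construct a bijection between the conjugacy classes of $p$-elements of $G$ and of $H$
that respects element orders, power maps and $p$-parts of centraliser orders,
and that identifies the representation rings of the two fusion systems.
No hypothesis is made on the Sylow subgroups or on the source of the equivalence.
All but the assertions on orders and $p$-th powers also hold for perfect isometries.
We deduce a $p$-adic analogue of the class sum correspondence for integral group rings.
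\end{abstract}

\maketitle

\section{Introduction}

A basic problem of modular representation theory is to decide how much of the $p$-local structure
of a finite group $G$ can be recovered from its principal block $B$, viewed as an abstract algebra over a $p$-adic ring.
For $p$-groups it was solved by Roggenkamp and Scott \cite{RS87} and by Weiss \cite{Wei88}.
For general groups it goes back at least to Scott \cite{Sco90};
see \cite{NS18} for the corresponding problem in characteristic $p$.
The known general results require the equivalence to be of a special kind.
Puig showed that a stable equivalence of Morita type with endopermutation source preserves the fusion system
(\cite{Pui99}; see also \cite[Theorem 9.11.2]{Lin18}),
and Boltje and Perepelitsky \cite[Theorem 11.2]{BP20} proved the same for $p$-permutation equivalences.
The recent results of Linckelmann \cite{Lin26} on conductors of characters likewise assume
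an endopermutation source or an isotypy.

In this article we solve the problem for the fusion of individual elements, with no assumption on the equivalence.
Write $\cC_{p}(G)$ for the set of conjugacy classes of $p$-elements of $G$.
To the best of our knowledge, it was not known that $|\cC_{p}(G)|$ is determined even by the whole group ring $\Z_{p}[G]$.
The classical substitute is Brauer's formula
\begin{equation}\label{eq:brauer}
k(B)-l(B) = \sum_{1 \neq x \in \cC_{p}(G)} l(b_{x}),
\end{equation}
where $b_{x}$ is the principal block of $C_{G}(x)$, and $k$ and $l$ count irreducible ordinary and Brauer characters.
The left hand side is invariant under stable equivalences of Morita type by work of Brou\'e \cite{Bro94},
but its value does not reveal the number of terms on the right (see Example \ref{ex:nine}).

Let $B'$ be the principal block of a second finite group $H$.
We shall show that every stable equivalence of Morita type between $B$ and $B'$ gives rise to a bijection
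\[
\pi : \cC_{p}(G) \longrightarrow \cC_{p}(H)
\]
that commutes with all power maps and satisfies $|C_{G}(x)|_{p}=|C_{H}(\pi(x))|_{p}$
(Theorems \ref{thm:main} and \ref{thm:powers}).
In particular, $G$ and $H$ have equally many classes of elements of order $p^{n}$ for each $n$.
For instance, the derived category of the principal $2$-block determines the number of classes of involutions.
Moreover, $\pi$ identifies the rings of fusion-stable generalised characters of the Sylow $p$-subgroups
(Theorem \ref{thm:rings}), and it matches the nontrivial classes whose centralisers have a normal $p$-complement
(Proposition \ref{prop:nilpotent}). The classification of finite simple groups enters only in this last statement.

Apart from the compatibility with $p$-th powers, and hence with orders,
these results also hold for perfect isometries.
A matching of $p$-sections is part of the definition of an isotypy \cite{Bro90},
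whereas the definition of a perfect isometry only separates the $p$-regular elements from the $p$-singular ones.
The gap between the two notions is discussed by Sambale in \cite[\S\S 6--7]{Sam20}.

We give two applications.
The class sum correspondence of Glauberman (see \cite{Pas65}) says that an augmented isomorphism
$\Z[G] \simeq \Z[H]$ takes class sums to class sums.
This is false over $\Z_{p}$, but we prove that the sums of the $p$-sections still correspond (Theorem \ref{thm:section-sums}).
Secondly, if $H$ is a subgroup of $G$ and the principal blocks are equivalent in any of the above senses,
then $H$ controls the fusion of $p$-elements (Corollary \ref{cor:control}).
Here the equivalence need not be related to the inclusion of $H$ in $G$.

The proof rests on the observation that the $p$-adic data determine a positive definite
Hermitian lattice over a ring of cyclotomic integers.
We show that the characteristic function of a $p$-section is not a sum of two nonzero orthogonal vectors of this lattice.
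Its image under an isometry therefore cannot be spread over two sections.

We do not show that the Sylow subgroups or the fusion systems of $G$ and $H$ are isomorphic,
and we do not treat non-principal blocks (see Remark \ref{rmk:limits}).

\subsection*{Notation and conventions}
Throughout, $p$ is a prime and $G$ and $H$ are finite groups of order divisible by $p$
(see Remark \ref{rmk:trivial} for the remaining case).
Let $N$ be a common multiple of the orders of the groups under consideration.
Let $\cO$ be a complete discrete valuation ring with maximal ideal $\fm$ and residue characteristic $p$,
whose field of fractions $K$ has characteristic $0$ and contains a primitive $N$-th root of unity $\xi$.
Ordinary and Brauer characters take values in $\Z[\xi]$, and a bar denotes the automorphism
$\xi \mapsto \xi^{-1}$ of $\Q(\xi)$.
We do not distinguish between a $p$-element and its class,
and we extend class functions linearly to the group algebra. We also write:

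\medskip

\begin{tabular}{ll}
$B$, $B'$ & the principal blocks of $\cO[G]$ and $\cO[H]$\\
$n_{p}$ & the largest power of $p$ dividing the integer $n$\\
$R$ & the ring $\Z[\zeta]$, where $\zeta \in K$ has order $N_{p}$\\
$G_{\reg}$ & the set of $p$-regular elements of $G$\\
$S_{G}(x)$ & the set of $g \in G$ whose $p$-part is conjugate to $x$\\
$\one_{x}$ & the characteristic function of the $p$-section $S_{G}(x)$\\
$\one_{\sing}$ & the characteristic function of $G - G_{\reg}$\\
$1_{G}$ & the trivial character of $G$\\
$\CF(B)$ & the $K$-span of $\Irr(B)$\\
$\CF^{0}(B)$ & the space of $f \in \CF(B)$ that vanish on $G_{\reg}$\\
$L^{0}(B)$ & the group $\Z\Irr(B) \cap \CF^{0}(B)$
\end{tabular}

\section{Principal blocks and stable isometries}

\subsection{Generalised decomposition numbers}\label{subsec:facts}
For class functions $f$ and $f'$ on $G$ put
$\langle f,f' \rangle = |G|^{-1}\sum_{g \in G} f(g)f'(g^{-1})$.
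Let $x$ be a $p$-element of $G$ and let $C=C_{G}(x)$.
We shall use the following results of Brauer, which can be found in \cite[Chapters 2, 3, 5 and 6]{Nav98}.

\begin{enumerate}
\item[(B1)] For $\chi \in \Irr(B)$ there are $d^{x}_{\chi\varphi} \in R$ such that
\[
\chi(xs)=\sum_{\varphi \in \IBr(b_{x})} d^{x}_{\chi\varphi}\,\varphi(s) \quad \textrm{for all } s \in C_{\reg},
\]
where $b_{x}$ is the principal block of $C$.
\item[(B2)] If $f \in \CF(B)$ then $f\one_{x} \in \CF(B)$.
\item[(B3)] The matrix with entries $|C|^{-1}\sum_{s \in C_{\reg}}\varphi(s)\varphi'(s^{-1})$,
for $\varphi,\varphi' \in \IBr(C)$, is the inverse of the Cartan matrix of $C$. Its entries lie in $\Z[1/p]$.
\item[(B4)] The irreducible Brauer characters of $C$ remain linearly independent modulo $\fm$.
Those in $b_{x}$ are $\Z$-linear combinations of the restrictions to $C_{\reg}$ of the characters in $\Irr(b_{x})$.
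\item[(B5)] If $\chi \in \Irr(B)$ and $X$ is a union of conjugacy classes of $G$, then
$\chi(1)^{-1}\sum_{g \in X}\chi(g)$ lies in $\cO$ and is congruent to $|X|$ modulo $\fm$.
\end{enumerate}

By (B2) we have $\one_{x}=1_{G}\one_{x} \in \CF(B)$,
and $f \mapsto f\one_{\sing}$ is the orthogonal projection of $\CF(B)$ onto $\CF^{0}(B)$.
The kernel of this projection is spanned by the characters of the projective $B$-modules.
The group $L^{0}(B)$ is the kernel of the decomposition map $\Z\Irr(B) \rightarrow \Z\IBr(B)$.
It is therefore a direct summand of $\Z\Irr(B)$, and for every subring $A$ of $K$ we have
\begin{equation}\label{eq:flat}
A\,L^{0}(B) = A\,\Irr(B) \cap \CF^{0}(B).
\end{equation}

\begin{lemma}\label{lem:congruences}
Let $\theta \in \Z\Irr(B)$.
\begin{enumerate}
\item[(i)] If $g$ is a $p$-element, or if $p \nmid [G:C_{G}(g)]$, then $\theta(g) \equiv \theta(1) \bmod \fm$.
\item[(ii)] If $p \nmid \theta(1)$ then $\sum_{g \in S_{G}(x)} \theta(g) \neq 0$ for every $p$-element $x$.
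\end{enumerate}
\end{lemma}

\begin{proof}
The first case of (i) holds because roots of unity of $p$-power order are congruent to $1$ modulo $\fm$.
The second follows from (B5) applied to the class of $g$.

The sum in (ii) equals $[G:C]\sum_{s \in C_{\reg}}\theta(xs)$, where $C=C_{G}(x)$.
By (B4), and (B5) for the group $C$, every $\varphi \in \IBr(b_{x})$ satisfies
$\sum_{s \in C_{\reg}}\varphi(s) \equiv \varphi(1)|C_{\reg}|$. Hence (B1) and (i) give
\[
\sum_{s \in C_{\reg}}\theta(xs) \equiv \theta(x)|C_{\reg}| \equiv \theta(1)|C_{\reg}| \bmod \fm.
\]
Let a Sylow $p$-subgroup $U$ of $C$ act on $C_{\reg}$ by conjugation.
The group $C_{C}(U)$ is the direct product of $Z(U)$ and a group of order prime to $p$,
and this second factor is the set of fixed points. Thus $p \nmid |C_{\reg}|$, and (ii) follows.
\end{proof}

\subsection{Stable isometries}
The following notion covers all the equivalences that we wish to consider.

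\begin{definition}
A \emph{stable isometry} from $B$ to $B'$ is a bijective isometry $I:L^{0}(B) \rightarrow L^{0}(B')$
whose $K$-linear extension, again denoted by $I$, maps the $\cO$-valued functions in $\CF^{0}(B)$
onto the $\cO$-valued functions in $\CF^{0}(B')$.
\end{definition}

\begin{remark}\label{rmk:trivial}
Since $\one_{\sing} \in \CF^{0}(B)$, we have $L^{0}(B)=0$ if and only if $p \nmid |G|$.
So if a stable isometry exists and one of the groups has order prime to $p$, then so does the other.
\end{remark}

\begin{example}\label{ex:perfect}
By \cite[Proposition 4.1]{Bro90}, a perfect isometry $\Z\Irr(B) \rightarrow \Z\Irr(B')$ and its inverse
preserve $\cO$-valued class functions, and also class functions supported on the $p$-regular elements.
Passing to orthogonal complements, we see that it restricts to a stable isometry.
\end{example}

Let $M$ be a $(B',B)$-bimodule that is finitely generated and projective on each side, and let $M^{*}$ be its $\cO$-dual.
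Recall that $M$ \emph{induces a stable equivalence of Morita type} if
\[
M^{*} \otimes_{B'} M \simeq B \oplus X \quad \textrm{and} \quad M \otimes_{B} M^{*} \simeq B' \oplus X'
\]
for projective bimodules $X$ and $X'$.
Such an $M$ exists whenever $B$ and $B'$ are Morita or derived equivalent as $\cO$-algebras
(see \cite{Ric91} and \cite[\S 5]{Bro94}).
Let $\Phi_{M}:\CF(B) \rightarrow \CF(B')$ be the linear map induced by $M \otimes_{B} -$.
Part (i) of the next result is essentially in \cite[\S 5]{Bro94}.
Part (ii) uses the $p$-th power map modulo commutators, as in work of Brauer and of K\"ulshammer \cite{Kul81}.

\begin{prop}\label{prop:morita-type}
Suppose that $M$ induces a stable equivalence of Morita type.
\begin{enumerate}
\item[(i)] The map $\Phi_{M}$ commutes with multiplication by $\one_{\sing}$ and restricts to a stable isometry.
\item[(ii)] Let $f,f' \in \CF(B)$ take values in $\{0,1\}$ and satisfy $f'(g)=f(g^{p})$ for all $g \in G$.
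Then $\Phi_{M}(f)(h^{p}) \equiv \Phi_{M}(f')(h)^{p} \bmod \fm$ for all $h \in H$.
\end{enumerate}
\end{prop}

\begin{proof}
As a right $B$-module, $M \simeq \varepsilon B^{n}$ for some idempotent $\varepsilon \in M_{n}(B)$.
An element $h \in H$ acts by a matrix $A(h) \in \varepsilon M_{n}(B)\varepsilon$.
Let $t(h) \in \cO[G]$ be the sum of the diagonal entries of $A(h)$. Then
\begin{equation}\label{eq:trace}
\Phi_{M}(f)(h)=f(t(h))
\end{equation}
when $f$ is a character in $B$, and so for all $f \in \CF(B)$.
Thus $\Phi_{M}$ preserves $\cO$-valued functions, and the same is true of $\Phi_{M^{*}}$.

The maps $\Phi_{M}$ and $\Phi_{M^{*}}$ are adjoint, and both take characters of projective modules to characters of projective modules.
Hence both commute with multiplication by $\one_{\sing}$.
An indecomposable projective $(B,B)$-bimodule has the form $Be \otimes_{\cO} e'B$ for idempotents $e,e' \in B$.
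The map that it induces sends $f$ to $f(e')$ times the character of $Be$.
Now $f(e')$ is the inner product of $f$ with the character of $Be'$, which is zero for $f \in \CF^{0}(B)$.
The same applies to $B'$. Therefore $\Phi_{M}$ and $\Phi_{M^{*}}$ restrict to mutually inverse maps between
$L^{0}(B)$ and $L^{0}(B')$. Being adjoint, they are isometries. This proves (i).

For (ii), write $t(h)=\sum_{g} a_{g}g$ and work modulo the $\cO$-submodule of $\cO[G]$
spanned by $p\cO[G]$ and all commutators $ab-ba$.
In the expansion of the $p$-th power of a sum, or of the trace of the $p$-th power of a matrix,
the terms with non-constant index fall into cyclic orbits of length $p$, each of which contributes zero. Hence
\[
t(h^{p}) \equiv \sum_{i} A(h)_{ii}^{p} \equiv t(h)^{p} \equiv \sum_{g} a_{g}^{p}g^{p}.
\]
Applying $f$ and using \eqref{eq:trace}, we obtain
\[
\Phi_{M}(f)(h^{p}) \equiv \sum_{g} a_{g}^{p}f'(g) \equiv \Big( \sum_{g} a_{g}f'(g) \Big)^{p} = \Phi_{M}(f')(h)^{p} \bmod \fm. \qedhere
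\]
\end{proof}

\subsection{The image of the trivial character}
For $f \in \CF^{0}(B)$ define the $\cO$-submodule
\[
\fa(f) := \sum_{g \in G} f(g)\,|C_{G}(g)|^{-1}\cO \subseteq K.
\]

\begin{lemma}\label{lem:ideal}
If $I$ is a stable isometry then $\fa(I(f))=\fa(f)$ for all $f \in \CF^{0}(B)$.
\end{lemma}

\begin{proof}
Pairing $f$ with characteristic functions of classes shows that $\fa(f)$ is the set of all
$\langle f,f' \rangle$ with $f'$ an $\cO$-valued class function on $G$.
Let $e \in \cO[G]$ be the identity element of $B$.
The orthogonal projection of $f'$ to $\CF^{0}(B)$ is $g \mapsto f'(eg)\one_{\sing}(g)$, which is again $\cO$-valued.
So we may restrict $f'$ to the $\cO$-valued functions in $\CF^{0}(B)$, and this description of $\fa(f)$ is preserved by $I$.
\end{proof}

\begin{prop}\label{prop:psi}
Let $I$ be a stable isometry from $B$ to $B'$. Then $|G|_{p}=|H|_{p}$, and there exists $\psi \in \Z\Irr(B')$ such that
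\begin{equation}\label{eq:psi}
I(\one_{\sing}) = \psi \one_{\sing}.
\end{equation}
Every such $\psi$ satisfies $\psi(y) \in \cO^{\times}$ for all $p$-elements $y \in H$, including $y=1$.
\end{prop}

\begin{proof}
The map $\theta \mapsto \langle 1_{G}, I^{-1}(\theta) \rangle$ is a $\Z$-linear form on $L^{0}(B')$.
It extends to $\Z\Irr(B')$, and so it equals $\langle \psi, - \rangle$ for some $\psi \in \Z\Irr(B')$.
The two sides of \eqref{eq:psi} then lie in $\CF^{0}(B')$ and have the same inner product with each element of $L^{0}(B')$.
Hence they are equal.

Every $\cO$-valued $f \in \CF^{0}(B')$ satisfies $\fa(f) \subseteq |H|^{-1}\cO$.
On the other hand, the function $\one_{\sing}$ on $G$ satisfies $\fa(\one_{\sing})=|G|^{-1}\cO$,
because a Sylow $p$-subgroup of $G$ has nontrivial centre.
Lemma \ref{lem:ideal} now gives $|G|_{p} \leq |H|_{p}$, and equality follows by symmetry.

Thus $\fa(\psi\one_{\sing})=|H|^{-1}\cO$ for any $\psi$ satisfying \eqref{eq:psi}.
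This means that $\psi(h) \in \cO^{\times}$ for some $h \in H$ with $p \nmid [H:C_{H}(h)]$.
By Lemma \ref{lem:congruences}(i) we have $\psi(y) \equiv \psi(1) \equiv \psi(h) \bmod \fm$ for every $p$-element $y$.
\end{proof}

\section{A Hermitian lattice of class functions}

\subsection{Definition and integrality}
Since there is only one prime of $R$ above $p$, we have
\begin{equation}\label{eq:one-prime}
R[1/p] \cap \cO = R.
\end{equation}
This allows us to pass from $p$-adic to global integrality.

\begin{definition}
Let $\cL(B)$ be the $R$-module of all $\cO$-valued functions in $R[1/p]\,L^{0}(B)$.
For $f,f' \in \cL(B)$ put
\[
[f,f'] := |G|^{-1}\sum_{g \in G} f(g)\overline{f'(g)}.
\]
\end{definition}

The form $[-,-]$ is the Hermitian extension of the inner product on $L^{0}(B)$.
Hence a stable isometry restricts to an $R$-linear bijection $\cL(B) \rightarrow \cL(B')$ that preserves it.

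\begin{lemma}\label{lem:lattice}
Let $x \neq 1$ be a $p$-element of $G$, let $C=C_{G}(x)$ and let $f \in \cL(B)$.
\begin{enumerate}
\item[(i)] Both $\one_{x}$ and $f\one_{x}$ belong to $\cL(B)$.
\item[(ii)] The function $s \mapsto f(xs)$ on $C_{\reg}$ is an $R$-linear combination of $\IBr(b_{x})$.
In particular, all values of $f$ lie in $\Z[\xi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\chi,\chi' \in \Irr(B)$, facts (B1) and (B3) show that
\[
\langle \chi\one_{x},\chi' \rangle = |C|^{-1}\sum_{s \in C_{\reg}} \chi(xs)\overline{\chi'(xs)} \in R[1/p].
\]
So $\chi\one_{x} \in R[1/p]\,L^{0}(B)$ by (B2) and \eqref{eq:flat}.
As $\one_{x}$ and $f\one_{x}$ are $\cO$-valued, this gives (i).

By (B1) we can write $f(xs)=\sum_{\varphi} c_{\varphi}\varphi(s)$ with $\varphi \in \IBr(b_{x})$ and $c_{\varphi} \in R[1/p]$.
The left hand side is $\cO$-valued, so $c_{\varphi} \in \cO$ by (B4). Now apply \eqref{eq:one-prime}.
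\end{proof}

\subsection{Indecomposable vectors}
We borrow the following notion from Kneser's proof \cite{Kne54} of Eichler's theorem on orthogonal decompositions of definite lattices.

\begin{definition}
A nonzero $f \in \cL(B)$ is \emph{indecomposable} if it cannot be written as $f_{1}+f_{2}$
with nonzero $f_{1},f_{2} \in \cL(B)$ satisfying $[f_{1},f_{2}]=0$.
\end{definition}

\begin{lemma}\label{lem:one-section}
An indecomposable vector is supported on a single $p$-section.
\end{lemma}

\begin{proof}
Let $f$ be indecomposable and choose $x$ with $f\one_{x} \neq 0$.
The functions $f\one_{x}$ and $f-f\one_{x}$ have disjoint supports and lie in $\cL(B)$ by Lemma \ref{lem:lattice}(i).
So the second is zero.
\end{proof}

The next result is the main step. Its proof combines Burnside's device of averaging over Galois conjugates
with the usual proof that a character ring has no nontrivial idempotents (see \cite[\S 11.4]{Ser77}).

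\begin{prop}\label{prop:indecomposable}
For every $p$-element $x \neq 1$, the vector $\one_{x} \in \cL(B)$ is indecomposable.
\end{prop}

\begin{proof}
Put $T=[\Q(\xi):\Q]^{-1}\Tr_{\Q(\xi)/\Q}$.
If $0 \neq \beta \in \Z[\xi]$ then the conjugates of $\beta\bar{\beta}$ are positive and their product is an integer,
so $T(\beta\bar{\beta}) \geq 1$ by the inequality of arithmetic and geometric means.
For $\alpha \in \Z[\xi]$ we have
\[
2\,T(\alpha\bar{\alpha}-\alpha) = T(\alpha\bar{\alpha}) + T\big((\alpha-1)(\bar{\alpha}-1)\big) - 1.
\]
Hence $T(\alpha\bar{\alpha}-\alpha) \geq 0$, with equality if and only if $\alpha \in \{0,1\}$.

Now let $f \in \cL(B)$ satisfy $[f,\one_{x}-f]=0$. We must show that $f=0$ or $f=\one_{x}$.
Applying $T$ to the equation $[f,f]-[f,\one_{x}]=0$ gives
\[
\sum_{g \in S_{G}(x)} T\big(f(g)\overline{f(g)}-f(g)\big) + \sum_{g \notin S_{G}(x)} T\big(f(g)\overline{f(g)}\big) = 0.
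\]
The values of $f$ lie in $\Z[\xi]$ by Lemma \ref{lem:lattice}(ii), so every term is nonnegative and hence zero.
Thus $f$ vanishes outside $S_{G}(x)$ and takes only the values $0$ and $1$.

Let $s \in C_{G}(x)_{\reg}$, let $\ell$ be a prime dividing the order of $s$, and let $s'$ be the $\ell'$-part of $s$.
A Brauer character restricts to an ordinary character of $\langle s \rangle$,
so its values at $s$ and $s'$ are congruent modulo any prime $\mathfrak{l}$ of $\Z[\xi]$ above $\ell$.
Lemma \ref{lem:lattice}(ii) then gives $f(xs) \equiv f(xs') \bmod \mathfrak{l}$, which forces $f(xs)=f(xs')$.
By induction on the order of $s$ we find that $f(xs)=f(x)$. Therefore $f$ is constant on $S_{G}(x)$.
\end{proof}

\section{The correspondence between classes of $p$-elements}

\subsection{Construction of the bijection}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $I$ be a stable isometry from $B$ to $B'$ and let $\psi$ be as in \eqref{eq:psi}.
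There is a unique bijection $\pi=\pi_{I}:\cC_{p}(G) \rightarrow \cC_{p}(H)$ with $\pi(1)=1$ such that
\begin{equation}\label{eq:main}
I(\one_{x}) = \psi\one_{\pi(x)} \quad \textrm{for all } 1 \neq x \in \cC_{p}(G).
\end{equation}
It does not depend on the choice of $\psi$ and has the following properties.
\begin{enumerate}
\item[(i)] $|C_{G}(x)|_{p}=|C_{H}(\pi(x))|_{p}$ for all $x \in \cC_{p}(G)$.
\item[(ii)] $\pi(x^{m})=\pi(x)^{m}$ for all $x \in \cC_{p}(G)$ and all integers $m$ prime to $p$.
\item[(iii)] If $J$ is a stable isometry from $B'$ to a third principal block then $\pi_{J \circ I}=\pi_{J} \circ \pi_{I}$.
In particular, $\pi_{I^{-1}}=\pi_{I}^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x \neq 1$. By Proposition \ref{prop:indecomposable} the vector $I(\one_{x}) \in \cL(B')$ is indecomposable.
By Lemma \ref{lem:one-section} it is supported on $S_{H}(\pi(x))$ for a unique class $\pi(x) \neq 1$.
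Setting $\pi(1)=1$, we obtain a map $\pi$ that depends only on $I$. We have
\begin{equation}\label{eq:sum}
\psi\one_{\sing} = \sum_{1 \neq x \in \cC_{p}(G)} I(\one_{x}).
\end{equation}
The left hand side is nonzero at every nontrivial $p$-element of $H$ by Proposition \ref{prop:psi}.
Hence $\pi$ is surjective and $|\cC_{p}(G)| \geq |\cC_{p}(H)|$.
The same argument for $I^{-1}$ gives the opposite inequality, so $\pi$ is bijective.
Restricting \eqref{eq:sum} to $S_{H}(\pi(x))$ now gives \eqref{eq:main}.

In proving (i)--(iii) we may assume that $x \neq 1$, since $|G|_{p}=|H|_{p}$. Put $y=\pi(x)$.
The centraliser of any element of $S_{H}(y)$ is conjugate to a subgroup of $C_{H}(y)$, and $\psi(y) \in \cO^{\times}$.
Thus $\fa(\psi\one_{y})=|C_{H}(y)|^{-1}\cO$. In the same way $\fa(\one_{x})=|C_{G}(x)|^{-1}\cO$,
so (i) follows from Lemma \ref{lem:ideal}.

For (ii), we may change $m$ by a multiple of $N_{p}$ and so assume that it is prime to $N$.
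Let $\sigma$ be the automorphism $\xi \mapsto \xi^{m}$ of $\Q(\xi)$.
Let it act on $\Q(\xi)$-linear combinations of characters through the coefficients only;
this action commutes with $I$.
The map $h \mapsto h^{m}$ is a bijection from $S_{H}(y)$ to $S_{H}(y^{m})$, so for $\chi \in \Irr(B')$ we have
\[
\sigma\big(\langle \psi\one_{y},\chi \rangle\big) = |H|^{-1}\sum_{h \in S_{H}(y)} \psi(h^{m})\chi(h^{-m}) = \langle \psi\one_{y^{m}},\chi \rangle.
\]
Hence $\sigma$ sends $\psi\one_{y}$ to $\psi\one_{y^{m}}$, and likewise $\one_{x}$ to $\one_{x^{m}}$.
Applying $\sigma$ to \eqref{eq:main} gives (ii).

Finally, Lemma \ref{lem:congruences}(ii) shows that
\begin{equation}\label{eq:non-orth}
[I(\one_{x}),\one_{y}] = [\psi\one_{y},\one_{y}] \neq 0.
\end{equation}
So $J(I(\one_{x}))$ and $J(\one_{y})$ are not orthogonal, and must be supported on the same section. This proves (iii).
\end{proof}

\begin{corollary}\label{cor:number}
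If $B$ and $B'$ are perfectly isometric or stably equivalent of Morita type, then $G$ and $H$ have the same number
of conjugacy classes of $p$-elements. The same holds for the numbers of real and of rational classes of $p$-elements.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the stable isometry provided by Example \ref{ex:perfect} or Proposition \ref{prop:morita-type}(i).
\end{proof}

\subsection{Element orders}
For equivalences of algebras, Theorem \ref{thm:main}(ii) extends to all exponents.

\begin{theorem}\label{thm:powers}
Let $M$ induce a stable equivalence of Morita type between $B$ and $B'$, and let $\pi$ be the bijection attached to $\Phi_{M}$.
Then $\pi(x^{m})=\pi(x)^{m}$ for all $x \in \cC_{p}(G)$ and all $m \in \Z$.
In particular, $x$ and $\pi(x)$ have the same order.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}(ii) we need only treat $m=p$.
By Proposition \ref{prop:morita-type}(i) we may take $\psi=\Phi_{M}(1_{G})$.
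Then $\Phi_{M}(\one_{z})=\psi\one_{\pi(z)}$ for all $z \in \cC_{p}(G)$, including $z=1$.
Put
\[
f=\one_{x^{p}} \quad \textrm{and} \quad f'=\sum_{z} \one_{z},
\]
where $z$ runs over the classes in $\cC_{p}(G)$ with $z^{p}$ conjugate to $x^{p}$.
Then $f'(g)=f(g^{p})$ for all $g \in G$.
Let $h$ be an element of the class $\pi(x)$. We have $\Phi_{M}(f')(h)=\psi(h) \in \cO^{\times}$,
and so $\Phi_{M}(f)(h^{p}) \neq 0$ by Proposition \ref{prop:morita-type}(ii).
As $\Phi_{M}(f)$ is supported on $S_{H}(\pi(x^{p}))$, the element $h^{p}$ lies in the class $\pi(x^{p})$.
The last claim follows because $\pi$ is bijective and $\pi(1)=1$.
\end{proof}

\begin{example}
The dihedral and quaternion groups of order $8$ have the same character table, so their $2$-blocks are perfectly isometric.
The first group has three classes of involutions and the second has one.
Thus Theorem \ref{thm:powers} does not extend to perfect isometries.
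\end{example}

\subsection{Representation rings}
Let $P$ and $Q$ be Sylow $p$-subgroups of $G$ and $H$, respectively.
Let $\mathcal{R}_{G}(P)$ be the ring of those $\eta \in \Z\Irr(P)$ that take equal values on $G$-conjugate elements.
This is the representation ring of the fusion system of $G$ on $P$, and we regard its elements as functions on $\cC_{p}(G)$.
For any function $\eta$ on $\cC_{p}(G)$, put $\tilde{\eta}=\sum_{x}\eta(x)\one_{x} \in \CF(B)$.
Brauer's characterisation of characters shows that $\eta \in \mathcal{R}_{G}(P)$ if and only if $\tilde{\eta} \in \Z\Irr(B)$.
This is the simplest case of a construction of Brou\'e and Puig \cite{BP80}.

\begin{theorem}\label{thm:rings}
In the setting of Theorem \ref{thm:main}, the map $\eta \mapsto \eta \circ \pi^{-1}$ is a ring isomorphism
$\mathcal{R}_{G}(P) \simeq \mathcal{R}_{H}(Q)$.
If $I$ comes from a stable equivalence of Morita type, then this isomorphism commutes with all Adams operations.
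\end{theorem}

\begin{proof}
Let $\eta$ be a $K$-valued function on $\cC_{p}(G)$ and put $\eta'=\eta \circ \pi^{-1}$.
We must show that $\eta \in \mathcal{R}_{G}(P)$ if and only if $\eta' \in \mathcal{R}_{H}(Q)$.
Either condition implies that $\eta(1) \in \Z$, so after subtracting a constant we may assume that $\eta(1)=0$.
Then \eqref{eq:main} gives $I(\tilde{\eta})=\psi\tilde{\eta}'$.

If $\eta' \in \mathcal{R}_{H}(Q)$ then $\psi\tilde{\eta}' \in L^{0}(B')$.
Hence $\tilde{\eta} \in L^{0}(B)$ and $\eta \in \mathcal{R}_{G}(P)$.

Conversely, let $\eta \in \mathcal{R}_{G}(P)$. Then $\psi\tilde{\eta}' \in L^{0}(B')$, and so $\psi|_{Q}\,\eta' \in \Z\Irr(Q)$.
Multiplication by $\psi|_{Q}$ is an endomorphism of $\Z\Irr(Q)$.
Its determinant $d \in \Z$ is the product of the values of $\psi$ on the classes of $Q$,
so $p \nmid d$ by Proposition \ref{prop:psi}.
Cramer's rule gives $d\eta' \in \Z\Irr(Q)$.
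The values of $\eta'$ are algebraic integers, and hence so is $|Q|\langle \eta',\lambda \rangle$ for each $\lambda \in \Irr(Q)$.
As $d$ and $|Q|$ are coprime, it follows that $\eta' \in \Z\Irr(Q)$.

The final assertion follows from Theorem \ref{thm:powers}.
\end{proof}

\subsection{Centralisers with a normal $p$-complement}
Here we use the conjecture of Frobenius, proved by Iiyori and Yamaki \cite{IY91} by means of the classification of finite simple groups.
It states that if $n$ divides the order of a finite group and the equation $g^{n}=1$ has exactly $n$ solutions,
then these solutions form a subgroup.

\begin{prop}\label{prop:nilpotent}
In the setting of Theorem \ref{thm:main}, let $1 \neq x \in \cC_{p}(G)$.
Then $C_{G}(x)$ has a normal $p$-complement if and only if $C_{H}(\pi(x))$ has one.
\end{prop}

\begin{proof}
Put $y=\pi(x)$, $C=C_{G}(x)$ and $D=C_{H}(y)$.
By Theorem \ref{thm:main}(iii) it is enough to prove one implication, so suppose that $C$ has a normal $p$-complement.
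Then $\IBr(b_{x})$ contains only the trivial character.
By Lemma \ref{lem:lattice}, $R\one_{x}$ is therefore an orthogonal direct summand of $\cL(B)$.
Hence $Rv$ is an orthogonal direct summand of $\cL(B')$, where $v=\psi\one_{y}$.

The vector $\one_{y}$ is indecomposable, and by \eqref{eq:non-orth} it is not orthogonal to $v$.
So $\one_{y}=av$ for some $a \in R$, and evaluating at $y$ shows that $a \in R^{\times}$. Now
\[
|D_{\reg}|/|D| = [\one_{y},\one_{y}] = a\bar{a}\,[\one_{x},\one_{x}] = a\bar{a}/|C|_{p} = a\bar{a}/|D|_{p}.
\]
Thus $a\bar{a}$ is a positive rational unit of $R$, and so equals $1$.
It follows that $|D_{\reg}|=|D|/|D|_{p}$, and the result quoted above shows that $D_{\reg}$ is a subgroup.
\end{proof}

\begin{remark}\label{rmk:limits}
Theorem \ref{thm:main} locates the image of one function on each section.
It does not assert that $I$ maps every function supported on $S_{G}(x)$ to one supported on $S_{H}(\pi(x))$.
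This is related to the question of Sambale \cite[Question A]{Sam11} whether the Cartan matrix of a block
can be decomposable as an integral quadratic form, which we neither use nor answer.
The restriction to principal blocks comes from Proposition \ref{prop:indecomposable},
whose proof depends on the presence of the trivial character.
\end{remark}

\section{Applications to group rings and control of fusion}

\subsection{The section sum correspondence}
An isomorphism $\alpha:\cO[G] \rightarrow \cO[H]$ of $\cO$-algebras is \emph{augmented} if it commutes with the augmentation maps.
Any isomorphism can be made augmented: if $\lambda(g)$ is the augmentation of $\alpha(g)$,
replace $\alpha$ by $g \mapsto \lambda(g)^{-1}\alpha(g)$.

\begin{theorem}\label{thm:section-sums}
Let $\alpha:\cO[G] \rightarrow \cO[H]$ be an augmented isomorphism.
Then there is a bijection $\pi:\cC_{p}(G) \rightarrow \cC_{p}(H)$, commuting with all power maps, such that
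\[
\alpha\Big( \sum_{g \in S_{G}(x)} g \Big) = \sum_{h \in S_{H}(\pi(x))} h \quad \textrm{for all } x \in \cC_{p}(G).
\]
\end{theorem}

\begin{proof}
As $\alpha$ is augmented, it maps $B$ onto $B'$.
The resulting Morita equivalence induces the map $\Phi(f)=f \circ \alpha^{-1}$, and $\Phi(1_{G})=1_{H}$.
So we may take $\psi=1_{H}$ in Theorems \ref{thm:main} and \ref{thm:powers},
and then $\Phi(\one_{x})=\one_{\pi(x)}$ for all $x \in \cC_{p}(G)$.
For $f \in \CF(B)$ put
\[
z_{f} := \sum_{g \in G} f(g^{-1})g = \sum_{\chi \in \Irr(B)} \langle f,\chi \rangle \frac{|G|}{\chi(1)}\, e_{\chi},
\]
where $e_{\chi} \in K[G]$ is the central idempotent attached to $\chi$.
We have $|G|=|H|$, $\Phi(\chi)(1)=\chi(1)$ and $\alpha(e_{\chi})=e_{\Phi(\chi)}$.
Hence $\alpha(z_{f})=z_{\Phi(f)}$. Now take $f=\one_{x^{-1}}$.
\end{proof}

\begin{corollary}\label{cor:group-ring}
For each $n \geq 0$, the $\Z_{p}$-algebra $\Z_{p}[G]$ determines the number of conjugacy classes of elements of order $p^{n}$ in $G$,
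and the number of elements of $G$ whose $p$-part has order $p^{n}$.
\end{corollary}

\begin{proof}
Extend an isomorphism $\Z_{p}[G] \simeq \Z_{p}[H]$ to $\cO$ and make it augmented.
The bijection of Theorem \ref{thm:section-sums} preserves orders,
and taking augmentations gives $|S_{G}(x)|=|S_{H}(\pi(x))|$.
\end{proof}

\begin{remark}
Sections cannot be replaced by conjugacy classes in Theorem \ref{thm:section-sums}.
For example, both groups of order $4$ have group ring $\Z_{5}^{4}$ over $\Z_{5}$.
\end{remark}

\subsection{Control of fusion}
Equivalences between the principal blocks of a group and a subgroup, such as a Sylow normaliser,
are the subject of the conjectures of \cite{Bro90}.
We obtain the following necessary condition, whatever the Sylow subgroup may be.

\begin{corollary}\label{cor:control}
Let $H$ be a subgroup of $G$. Suppose that $B$ and $B'$ are perfectly isometric or stably equivalent of Morita type.
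Then $H$ contains a Sylow $p$-subgroup of $G$, and any two $p$-elements of $H$ that are conjugate in $G$ are conjugate in $H$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition \ref{prop:psi}.
Hence inclusion induces a surjection $\cC_{p}(H) \rightarrow \cC_{p}(G)$, which is bijective by Corollary \ref{cor:number}.
\end{proof}

\begin{example}\label{ex:nine}
Let $p=3$. Let $E_{4} < E_{8}=\F_{9}^{\times}$ be the subgroup of squares,
and let $E_{16}$ be the group generated by $E_{8}$ and the Frobenius automorphism of $\F_{9}$.
Put $G_{i}=\F_{9} \rtimes E_{i}$.
The groups $G_{4}$ and $G_{8}$ are Frobenius groups, with two classes and one class of elements of order $3$, respectively.
The group $G_{16}$ has one such class, with centraliser $C_{3} \times S_{3}$.
The right hand side of \eqref{eq:brauer} is thus $1+1$ for $G_{4}$, is $1$ for $G_{8}$, and is $2$ for $G_{16}$.
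So $k(B)-l(B)$ does not distinguish $G_{4}$ from $G_{16}$, whereas Corollary \ref{cor:number} does.
The inclusion $G_{8} < G_{16}$ shows that the converse of Corollary \ref{cor:control} is false.
\end{example}

\end{document}
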